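\documentclass[3p,authoryear,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ep{\epsilon}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{A short proof of survival for a planar quadratic contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Durrett showed that a long range planar contact process with sexual reproduction has a nontrivial stationary distribution if its mean field equation has a positive wave speed in at least one direction. Their argument couples the process to a system of shrinking and colliding triangles due to Bramson and Gray. We give a short proof by a different route. One positive speed forces an area inequality that does not involve the direction. This inequality produces a compactly supported subsolution, which allows a direct comparison with oriented percolation. The proof also shows that the process survives from a finite set under the same hypothesis.
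\end{abstract}
\end{frontmatter}

\section{Introduction}

In the contact process of \citet{Harris}, one parent is enough for a birth, and there is a nontrivial stationary distribution exactly when the process can survive from a finite set. If two parents are needed, these properties can separate. The standard example is the growth model that Durrett and Gray derived from the rule of \citet{Toom}, see \citep{D86}. A birth at a site requires parents immediately to its north and east. For large birth rates there is a nontrivial stationary distribution, yet a finite population never leaves a square that contains it.

Symmetric models with two parents have been studied in limits where they become nearly deterministic. \citet{DN} used rapid stirring, \citet{N94} used long range dispersal on the line, and \citet{FL} used large patches. In each case, persistence of the particle system is deduced from expansion in the limiting equation. In the plane there is a speed of expansion for each direction, and \citet{BD} investigated what follows when just one of these speeds is known to be positive.

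Their model is a discrete time process $\xi_n:\ZZ^2/L\to\{0,1\}$, where 1 means occupied. Fix $0<\beta\le1$, $0<\eta<1$, and a bounded, compactly supported probability density $k$ on $\RR^2$ with $k(-x)=k(x)$. (They assume $k\le1$ and symmetry in each axis, which is a special case.) Throughout, $U$ is a random variable with density $k$. One time step has two stages, and all random choices are independent.
\begin{enumerate}[(i)]
\item Each vacant site $x$ attempts a birth with probability $\beta$. It picks the site $y$ nearest to $x+U$, using its own copy of $U$, and a uniformly chosen nearest neighbor $z$ of $y$. The attempt succeeds if $y$ and $z$ were both occupied at the start of the step.
\item Each particle, old or new, then dies with probability $\eta$.
\end{enumerate}
The associated mean field equation is $u_{n+1}=Q[u_n]$, where
\begin{equation}\label{Q}
Q[u]=(1-\eta)\left[u+\beta(1-u)(k*u^2)\right].
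\end{equation}
As in \citep{BD}, we assume that
$$
\kappa:=\frac{\eta}{\beta(1-\eta)}<\frac14 .
$$
The constant fixed points of $Q$ are then $0$ and the two roots $\rho_u<\rho_s$ of $\rho(1-\rho)=\kappa$. For each unit vector $\theta$, \citet{W82} defined a wave speed $c^*(\theta)$. We recall the definition in Section~\ref{sec:mf}.

\begin{theorem}\label{main}
Suppose that $c^*(\theta)>0$ for some $\theta$. Then for all large $L$,
\begin{enumerate}[(a)]
\item there is a translation invariant stationary distribution whose density of particles is bounded below by a positive constant independent of $L$, and
\item there is a finite initial set from which the process survives with positive probability.
\end{enumerate}
\end{theorem}

Part (a) contains the main result of \citet{BD}, their Theorem~4, and hence also their Theorem~3, in which all speeds are assumed positive. They treat the case of all speeds by a hydrodynamic limit and Weinberger's spreading theorem. For a single speed, they cover the regions of low density by moving triangles, keep track of two kinds of errors, and apply the comparison process of \citet{BG}. None of these tools is needed here. Let
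$$
g(t)=\frac{\kappa\sqrt t}{1-\sqrt t},\qquad G(t)=\int_0^t g(s)\,ds\qquad(0\le t<1),\qquad m=\rho_s^2 .
$$
The proof has three steps.
\begin{enumerate}[(i)]
\item One positive speed implies the \emph{area condition}
\begin{equation}\label{area}
G(m)<m^2/2 .
\end{equation}
\item The area condition gives a strict subsolution with compact support.
\item The particle system carries translates of this subsolution along the open paths of an oriented percolation.
\end{enumerate}
Condition \eqref{area} involves neither $\theta$ nor $k$. Numerically, it says that $1/\kappa$ exceeds about $4.205$. It is in fact equivalent to positivity of all the speeds, as we show in a remark that the proof does not use. We do not address the conjecture in \citep{BD} that a negative speed implies extinction.

The ideas in steps (i) and (ii) are known for other equations. An area determines the sign of a bistable wave speed in the neural field equation of \citet{EM}, the integrodifference equations of \citet{WKN}, and the coupled recursions of \citet{KRU}. The functional in step (ii) is of the type used by \citet{Hop}. The argument that it is monotone along an iteration, and so keeps the limit away from zero, follows the potential method of \citet{YJNP}. Step (iii) is a block construction in the sense of \citet{BrD}. \citet{BCCGO} also combine a deterministic profile with a concentration inequality in such a construction, for a branching annihilating random walk. Our contribution is to observe that \eqref{Q} has an area rule in the variable $u^2$, and to control pairs of particles by comparison with independent two-state chains.

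We quote two general results, the bounded differences inequality and the existence of open paths in dense dependent percolation. Both are stated in Section~\ref{sec:proof}.

\section{Mean Field Equation}\label{sec:mf}

Since $Q[u]=(1-\eta)[1-(1-u)(1-\beta\,k*u^2)]$, the operator $Q$ is monotone on functions with values in $[0,1]$, and strictly increasing on constants. For $u<1$, rearranging \eqref{Q} gives
\begin{equation}\label{key}
Q[u]-u=\beta(1-\eta)(1-u)\left[k*u^2-g(u^2)\right].
\end{equation}
The function $g$ is increasing, $g(m)=m$, and $g(t)<t$ exactly when $\rho_u^2<t<m$. Its inverse is
$$
f(t)=\left(\frac{t}{t+\kappa}\right)^2,\qquad t\ge0 .
$$

Here is the definition of the speed, from \citep[Section~5]{W82}, which is the one used in \citep{BD}. On functions of the form $a(x\cdot\theta)$, the operator $Q$ acts by
$$
Q_\theta[a](s)=(1-\eta)\left[a(s)+\beta(1-a(s))\,E\,a(s-\theta\cdot U)^2\right].
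$$
Fix a continuous nonincreasing $\psi$ with $\psi(-\infty)\in(\rho_u,\rho_s)$ and $\psi=0$ on $[0,\infty)$. For $c\in\RR$, let
\begin{equation}\label{rec}
a_0=\psi,\qquad a_{n+1}(s)=\max\{\psi(s),\,Q_\theta[a_n](s+c)\}.
\end{equation}
By induction, $a_n$ is continuous, nonincreasing, and zero on a right half line, with $a_n(-\infty)<\rho_s$ and $a_n\le a_{n+1}$. With $a=\lim a_n$, the speed is
$$
c^*(\theta)=\sup\{c:\ a(+\infty)=\rho_s\}.
$$

\begin{lemma}\label{lem:area}
If $c^*(\theta)>0$ for some $\theta$, then \eqref{area} holds.
\end{lemma}

\begin{proof}
Take $c>0$ with $a(+\infty)=\rho_s$. Then $a(0)=\rho_s$, so $a_n(0)>\psi(-\infty)$ for some $n$. Put $\phi=a_n$. We have $a_{n+1}\ge\phi>\psi$ on $(-\infty,0]$ and $\psi=0$ elsewhere, so the second term attains the maximum in \eqref{rec} for every $s$. Thus
$$
\phi(s)\le a_{n+1}(s)=Q_\theta[\phi](s+c)\le Q_\theta[\phi](s),
$$
and \eqref{key} gives
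\begin{equation}\label{front}
g(\phi(s)^2)\le E\,\phi(s-\theta\cdot U)^2\qquad\text{for all } s.
\end{equation}
Let $b=\phi(-\infty)^2\in(\rho_u^2,m)$. Let $X$ and $X'$ be independent of each other and of $U$, with
$$
P(X>s)=P(X'>s)=\phi(s)^2/b .
$$
Since $\phi$ is continuous, $\phi(X)^2$ is uniform on $[0,b]$. Averaging \eqref{front} over $s=X$, we get
$$
\frac{G(b)}{b}\le b\,P(X'-X+\theta\cdot U>0)\le\frac b2,
$$
because $X'-X+\theta\cdot U$ is symmetric. So $G(b)\le b^2/2$. Since $g(t)<t$ on $(b,m)$, it follows that $G(m)<m^2/2$.
\end{proof}

\begin{lemma}\label{lem:sub}
If \eqref{area} holds, then there are $\ep>0$ and a continuous, compactly supported $w:\RR^2\to[0,1]$, not identically zero, such that
$$
k*f(w)\ge w+\ep\qquad\text{on }\{w>0\}.
$$
\end{lemma}

\begin{proof}
Choose $\ep>0$ so that $h=m^2/2-G(m)-\ep m>0$. For measurable $v:\RR^2\to[0,m]$ with bounded support, let
$$
J(v)=\int\left[\tfrac12\,v\,(k*v)-G(v)-\ep v\right]dx .
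$$
Let $B$ be a disk of radius $R$ and let $v_0=m1_B$. We have $k*v_0=m$ on $B$ except within a fixed distance of the boundary, so $J(v_0)=h\pi R^2-O(R)$. Fix $R$ with $J(v_0)>0$, and define
$$
v_{n+1}=1_B\,f\big((k*v_n-\ep)^+\big).
$$
This map is monotone, and $v_1\le v_0$ because $f(m)=m$. Hence $v_n$ decreases to a limit $v$, and
$$
v=1_B\,f(w),\qquad\text{where } w=(k*v-\ep)^+ .
$$
The function $w$ is continuous and compactly supported. On $\{w>0\}$ we have $k*f(w)\ge k*v=w+\ep$.

It remains to show that $w\not\equiv0$. Let $D=v_n-v_{n+1}\ge0$. Since $k$ is even,
$$
\tfrac12\int\left[v_n(k*v_n)-v_{n+1}(k*v_{n+1})\right]
=\tfrac12\int D\,\big(k*(v_n+v_{n+1})\big)\le\int D\,(k*v_n).
$$
Since $g$ is increasing and $D$ vanishes off $B$,
$$
G(v_n)-G(v_{n+1})\ge D\,g(v_{n+1})\ge D\,(k*v_n-\ep).
$$
The last two displays give $J(v_n)\le J(v_{n+1})$. By dominated convergence, $J(v)\ge J(v_0)>0$. Thus $v\not\equiv0$, and so $w\not\equiv0$.
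\end{proof}

\begin{remark}
Conversely, \eqref{area} implies $c^*(\theta)>0$ for every $\theta$. Let $u=w/(w+\kappa)$. By Lemma~\ref{lem:sub} and \eqref{key}, $Q[u]>u$ on the compact support of $u$. It follows that $\max u\in(\rho_u,\rho_s)$, and that $Q[u](x+r\theta)\ge u(x)$ for all $x$ and some $r>0$. Take $0<c<r$ in \eqref{rec}. The limit satisfies $a\ge Q_\theta[a](\cdot+c)$, so each of $a(\pm\infty)$ equals $\rho_s$ if it exceeds $\rho_u$. In particular $a(-\infty)=\rho_s$, so there is an $s$ with $a(s+x\cdot\theta)\ge u(x)$ for all $x$. Then
$$
a(s+r-c+x\cdot\theta)\ge Q[u](x+r\theta)\ge u(x).
$$
Iterating gives $a(+\infty)\ge\max u>\rho_u$, and hence $c^*(\theta)\ge c$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Lemmas~\ref{lem:area} and~\ref{lem:sub} provide $w$ and $\ep$. Translate $w$ so that $w(0)>0$, and put $\gamma=\ep/4$. The function $k*f(w)$ is uniformly continuous, so there is a $\delta>0$ such that a shift by $(\delta,0)$ changes it by at most $\gamma$. For $i\in\ZZ$, let
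$$
w_i(x)=w(x-(i\delta,0)),\qquad W_i=\max\{w_{i-1},w_i,w_{i+1}\}.
$$
By the choice of $\delta$,
\begin{equation}\label{slack}
k*f(w_i)\ge W_i+3\gamma\qquad\text{on }\{W_i>0\}.
\end{equation}
Fix $N\ge1$ with $(1-\eta)^N\le\gamma/2$. None of these choices depends on $L$.

\subsection{Independent chains}

Let $p_x(y,z)$ be the probability that a birth attempt at $x$ picks the ordered pair $(y,z)$. For $\xi:\ZZ^2/L\to[0,1]$, set
$$
K\xi(x)=\sum_{y,z}p_x(y,z)\,\xi(y)\,\xi(z).
$$
Let $V_n(x)$, for $n\in\ZZ$ and $x\in\ZZ^2/L$, be independent and uniform on $(0,1)$. The particle system can be constructed for $n\ge0$ by the monotone rule
\begin{equation}\label{xi}
\xi_{n+1}(x)=1\quad\text{if and only if}\quad V_{n+1}(x)<(1-\eta)\max\{\xi_n(x),\,\beta K\xi_n(x)\}.
\end{equation}

Let $\mathcal L=\{(i,j)\in\ZZ^2: i+j\text{ is even}\}$. For $(i,j)\in\mathcal L$, define a $\{0,1\}$-valued process $\sigma^{i,j}$ that starts from all 0's at time $(j-1)N$ and follows the same rule with $w_i$ in place of $K\xi_n$:
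\begin{equation}\label{sigma}
\sigma^{i,j}_{n+1}(x)=1\quad\text{if and only if}\quad V_{n+1}(x)<(1-\eta)\max\{\sigma^{i,j}_n(x),\,\beta w_i(x)\}.
\end{equation}
The coordinates of $\sigma^{i,j}$ are independent two-state Markov chains, and they stay at 0 off $\{w_i>0\}$. Call $(i,j)$ \emph{open} if
$$
K\sigma^{i,j}_n(x)\ge W_i(x)\qquad\text{for all } x\in\ZZ^2/L\text{ and } jN\le n<(j+1)N,
$$
and \emph{closed} otherwise.

Whether $(i,j)$ is open depends only on the $V_n(x)$ with $w_i(x)>0$ and $|n-jN|<N$. Hence the states are \emph{$M$-dependent}, meaning that any two subsets of $\mathcal L$ at $\ell^\infty$ distance greater than $M$ have independent states. We may take $M=1+\lceil\operatorname{diam}\{w>0\}/\delta\rceil$, which does not depend on $L$.

\subsection{Probability of a closed point}

We use the bounded differences inequality \citep{McD}. If $F$ is a function of finitely many independent variables, and changing the variable with index $y$ changes $F$ by at most $d_y$, then for $t>0$
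$$
P(F\le EF-t)\le\exp\Big(-2t^2\Big/\sum_y d_y^2\Big).
$$

\begin{lemma}\label{lem:closed}
As $L\to\infty$, the probability that $(i,j)$ is closed tends to $0$, uniformly over $(i,j)\in\mathcal L$.
\end{lemma}

\begin{proof}
Fix $n\ge jN$, and write $\sigma=\sigma^{i,j}_n$ and $q(y)=E\sigma(y)$. By \eqref{sigma}, $q(y)$ is obtained from $0$ by at least $N$ iterations of the affine map
$$
t\mapsto(1-\eta)\left[t+\beta(1-t)w_i(y)\right].
$$
Its slope lies in $[0,1-\eta]$ and its fixed point is $u_i(y)$, where $u_i=w_i/(w_i+\kappa)$. So $|q-u_i|\le\gamma/2$. The two parents are distinct sites, so independence gives
$$
E\,K\sigma(x)=Kq(x)\ge Ku_i(x)-\gamma .
$$
Both parents lie within $2/L$ of $x+U$. The $u_i$ are translates of one uniformly continuous function, and $u_i^2=f(w_i)$. Therefore, if $L$ is large, $Ku_i(x)\ge (k*f(w_i))(x)-\gamma$ for all $i$ and $x$. Combining this with \eqref{slack},
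$$
E\,K\sigma(x)\ge W_i(x)+\gamma\qquad\text{whenever } W_i(x)>0 .
$$

Changing $\sigma(y)$ changes $K\sigma(x)$ by at most the probability $d_y$ that $y$ is one of the two parents picked by $x$. We have $d_y\le2\|k\|_\infty L^{-2}$ and $\sum_y d_y=2$, so $\sum_y d_y^2\le4\|k\|_\infty L^{-2}$. Hence
$$
P\big(K\sigma(x)<W_i(x)\big)\le\exp\left(-\frac{\gamma^2L^2}{2\|k\|_\infty}\right).
$$
The event on the left is empty unless $W_i(x)>0$, which holds at $O(L^2)$ sites, uniformly in $i$. Summing over these sites and the $N$ values of $n$ proves the lemma.
\end{proof}

\subsection{Comparison with oriented percolation}

For $(i,j)\in\mathcal L$ with $j\ge0$, call $(i,j)$ \emph{covered} if $\xi_{jN}\ge\sigma^{i,j}_{jN}$.

\begin{lemma}\label{lem:step}
If $(i,j)$ is covered and open, then $K\xi_{jN}\ge w_i$, and both $(i-1,j+1)$ and $(i+1,j+1)$ are covered.
\end{lemma}

\begin{proof}
Let $jN\le n<(j+1)N$. If $\xi_n\ge\sigma^{i,j}_n$, then
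$$
K\xi_n\ge K\sigma^{i,j}_n\ge W_i\ge w_i,
$$
and comparing \eqref{xi} with \eqref{sigma} gives $\xi_{n+1}\ge\sigma^{i,j}_{n+1}$. By induction, $K\xi_n\ge W_i$ throughout this time interval. Since $W_i\ge w_{i\pm1}$ and the processes $\sigma^{i\pm1,j+1}$ start from all 0's at time $jN$, the same comparison keeps them below $\xi$ up to time $(j+1)N$.
\end{proof}

The last ingredient is a standard fact, see \citep[Section~4]{D95} or \citep{LSS}. For every $M$ there is a $p_M>0$ with the following property. If the states on $\mathcal L$ are $M$-dependent and each point is closed with probability at most $p_M$, then any given point is, with probability at least $1/2$, the first point of an infinite path of open points with steps $(\pm1,1)$. By reflection, the same holds for steps $(\pm1,-1)$. Lemma~\ref{lem:closed} shows that this applies for all large $L$.

\begin{proof}[Proof of Theorem~\ref{main}]
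(a) Start from all 1's, so that every $(i,0)\in\mathcal L$ is covered. By monotonicity and finite range, the law of $\xi_n$ decreases to a translation invariant stationary distribution $\nu$. Let $j\ge0$ be even. With probability at least $1/2$, an open path leads down from $(0,j)$ to level $0$. Applying Lemma~\ref{lem:step} upward along this path gives $K\xi_{jN}(0)\ge w(0)$. By translation invariance,
$$
P(\xi_{jN}(0)=1)\ge E\,K\xi_{jN}(0)\ge w(0)/2 .
$$
Letting $j\to\infty$ shows that $\nu$ has density at least $w(0)/2>0$.

(b) Start with particles on the finitely many sites in $\{w>0\}$, so that $(0,0)$ is covered. With probability at least $1/2$, an infinite open path leads up from $(0,0)$. By Lemma~\ref{lem:step}, $K\xi_{jN}\ge w_i$ at each point $(i,j)$ of the path. For large $L$, every translate of the open set $\{w>0\}$ contains a site, so $\xi_{jN}\not\equiv0$ for all $j$.
\end{proof}

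\end{document}
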